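\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\sN}{\mathsf N}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\by}{\mathbf y}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\bH}{\mathbf H}
\newcommand{\bK}{\mathbf K}
\newcommand{\bY}{\mathbf Y}
\newcommand{\ri}{\mathrm i}
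\newcommand{\eps}{\varepsilon}

\title{Elastic corners do not always scatter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cS\big((\Omega;V),\bu^i\big)=\bu_t^\infty$ be the far-field map of the Lam\'e system for a scatterer $\Omega$ with density contrast $V$. We determine which corners can occur in the kernel of $\cS$. For acoustic waves, a planar corner at which the refractive index jumps scatters every incident field. We prove that the elastic version of this statement holds if and only if Poisson's ratio is at most an explicit number $\nu_*\approx0.3546$. Above $\nu_*$ there is an explicit infinite set of exceptional angles. A polygon carries a contrast that jumps at all its corners and is invisible to some incident field if and only if all its angles are exceptional. The incident field can be a Herglotz wave or a finite sum of plane waves. In three dimensions the same angles govern edges, whereas polyhedral vertices scatter in every material. As an application, one far-field pattern of an arbitrary incident field determines a convex polyhedron, and it determines every convex polygon precisely when Poisson's ratio is at most $\nu_*$.

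\medskip
\noindent{\bf AMS Class (2020):} 35P25, 35R30, 74J20, 74J25.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

Let $n=2,3$, let the constants $\lambda,\mu$ satisfy $\mu>0$ and $n\lambda+2\mu>0$, and put
\[
\cL=\mu\Delta+(\lambda+\mu)\nabla\nabla\cdot .
\]
A \emph{scatterer} $(\Omega;V)$ consists of a bounded Lipschitz domain $\Omega\subset\R^n$ with connected exterior and a real function $V\in L^\infty(\R^n)$ that vanishes outside $\Omega$. The density is $1+V>0$. Fix a frequency $\omega>0$. An \emph{incident field} is a solution $\bu^i\not\equiv0$ of $(\cL+\omega^2)\bu^i=0$ in $\R^n$. Examples are the compressional and shear plane waves and their superpositions with $L^2$ kernels, the Herglotz wave functions. The total field solves
\begin{equation}\label{eq:scat}
\cL\bu+\omega^2(1+V)\bu=0\ \text{ in }\R^n,\qquad \bu=\bu^i+\bu^{\rm sc},
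\end{equation}
where $\bu^{\rm sc}$ satisfies the Kupradze radiation condition. Its far-field pattern defines the map
\[
\cS\big((\Omega;V),\bu^i\big)=\bu_t^\infty .
\]
We use three standard facts \cite{Hahner}. Problem \eqref{eq:scat} is uniquely solvable. An entire radiating solution of the free equation is zero. A radiating solution of the free equation in a connected exterior domain vanishes if its far-field pattern does (Rellich's lemma). Thus $((\Omega;V),\bu^i)$ lies in $\operatorname{Ker}\cS$ exactly when $\bu=\bu^i$ outside $\Omega$. The scatterer is then called \emph{invisible} to $\bu^i$.

For the Helmholtz equation, Bl{\aa}sten, P\"aiv\"arinta and Sylvester \cite{BPS} discovered that a rectangular corner at which the refractive index jumps rules out invisibility. This was extended to all planar corners and to edges \cite{PSV,EH}, and it implies that a single far-field pattern determines a convex polygon or polyhedron \cite{HSV,EH}. No condition on the incident field is needed. Free boundary methods have since reached rougher singularities \cite{CV,SS}. Invisible corners are known when the principal part of the equation is changed as well; see the survey \cite{CVs}.

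The elastic theory has remained conditional. Bl{\aa}sten and Lin \cite{BL} showed that sufficiently regular elastic transmission eigenfunctions vanish at corners. Diao, Liu and Sun \cite{DLS}, whose paper is our starting point, asked for the geometric structure of $\operatorname{Ker}\cS$. They proved the vanishing property for a more general transmission condition, and deduced single-measurement uniqueness for convex polygons and polyhedra under the assumption that the total field has no zeros. See also \cite{DFL}. These results say nothing about waves that vanish at the corner. Xiang and Hu \cite{XH} treated rectangular corners. Kow, Salo and Shahgholian \cite{KSS} proved, in a setting that includes \eqref{eq:scat}, that a corner or edge point $x_0$ scatters whenever $\bu^i(x_0)\ne0$ or $\nabla\bu^i(x_0)\neq0$. They attribute this restriction to the length of the computations at higher order.

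We show that the restriction cannot be removed, because elastic corners do not always scatter. We also determine exactly when they do.

\subsection{Mathematical setup and summary of the main findings}

The answer depends on the material only through Poisson's ratio $\nu$, or equivalently Kolosov's constant $\kappa$:
\[
\nu=\frac{\lambda}{2(\lambda+\mu)}<\frac12,\qquad \kappa=3-4\nu=\frac{\lambda+3\mu}{\lambda+\mu}>1 .
\]
Throughout, an \emph{angle} is a number $\alpha\in(0,2\pi)\setminus\{\pi\}$. For an integer $N\ge2$ put
\begin{equation}\label{eq:RN}
t=\frac{\sin N\alpha}{N\sin\alpha}\in(-1,1),\qquad
R_N(\alpha)=\frac{|t\cos\alpha-\cos N\alpha|}{1-t^2}.
\end{equation}

\begin{defn}
An angle $\alpha$ is \emph{exceptional} if
\begin{equation}\label{eq:exc}
R_N(\alpha)=\tfrac12(\kappa+\kappa^{-1})
\end{equation}
for some integer $N\geq3$. The set of exceptional angles is denoted by $\cA_\nu$.
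\end{defn}

Define the critical ratio $\nu_*$ by
\begin{equation}\label{eq:star}
R_*=\max_{0<x<\pi}\frac{x(\sin x-x\cos x)}{x^2-\sin^2x},\qquad
3-4\nu_*=R_*+\sqrt{R_*^2-1}.
\end{equation}
The quotient tends to $1$ at both endpoints and exceeds $1.1$ at $x=3\pi/4$. So the maximum is attained and $R_*>1.1$. Numerically, $R_*\approx1.107$ and $\nu_*\approx0.3546$.

We say that $\Omega$ has the \emph{tangent cone} $C$ at $x_0\in\partial\Omega$ if a local $C^1$ diffeomorphism, whose differential at $x_0$ is the identity, takes $x_0$ to $0$ and $\Omega$ to $C$. Let $W_\alpha\subset\R^2$ be the sector $|\theta|<\alpha/2$. Up to a rotation, $x_0$ is a \emph{corner} of angle $\alpha$ if $C=W_\alpha$, and an \emph{edge point} of angle $\alpha$ if $C=W_\alpha\times\R$. It is a \emph{vertex} if $C\subset\R^3$ is a connected Lipschitz polyhedral cone whose faces span at least three distinct planes. We say that $V$ \emph{jumps} at $x_0$ if $V|_\Omega$ has a nonzero limit there.

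The point $x_0$ is \emph{invisible} if, in some ball $B$ centred at $x_0$, there are $\bv,\bw\in H^1(B)^n$ with $\bv\not\equiv0$ and
\begin{equation}\label{eq:loc}
\cL\bv+\omega^2\bv=0,\quad \cL\bw+\omega^2(1+V)\bw=0\ \text{ in }B,\qquad \bw=\bv\ \text{ in }B\setminus\overline\Omega .
\end{equation}
Every boundary point of an invisible scatterer is invisible. Our findings, all valid at every frequency, are as follows.

\begin{itemize}
\item[(A)] A corner or edge point at which $V$ jumps can be invisible only if its angle is exceptional. A vertex at which $V$ jumps is never invisible (Theorems \ref{thm:2d} and \ref{thm:3d}).

\item[(B)] The set $\cA_\nu$ is empty for $\nu\le\nu_*$ and countably infinite for $\nu>\nu_*$ (Lemma \ref{lem:thr}).

\item[(C)] Every polygon whose angles are all exceptional carries a contrast that equals a nonzero constant on the whole boundary and is invisible to a Herglotz wave. The contrast can be given any finite degree of smoothness on the closed polygon. The same holds for the solid of revolution generated by such a polygon (Theorem \ref{thm:con}). In particular, invisible rhombi exist for every $\nu>\nu_*$, and the regular octagon can be invisible when $\lambda=(1+2\sqrt2)\mu$.

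\item[(D)] One far-field pattern determines a convex polyhedron, with no condition on the incident or total field. For convex polygons this is true if and only if $\nu\le\nu_*$ (Theorem \ref{thm:inv}).
\end{itemize}

For (A) we blow up at $x_0$, as in \cite{SS,KSS}, and arrive at a problem about polynomials, as in \cite{EH}. We solve this problem in all degrees at once by pairing with solutions of negative degree. For (C) we use that a real, nowhere vanishing field $\bw$ solves the Lam\'e system for some density exactly when $\cL\bw$ is parallel to $\bw$. In the plane this is one equation for two unknowns, and its linearization can be solved with compact support and without loss of derivatives. This use of an underdetermined equation follows the gluing method of Corvino \cite{Cor}; see also \cite{Del}. The difficulty here is that the equation degenerates at the corners, where $\bw$ has to vanish.

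Sections \ref{sec:2} and \ref{sec:3} prove the necessary conditions in two and three dimensions. Section \ref{sec:4} constructs the invisible scatterers, and Section \ref{sec:5} treats the inverse problem.

\section{Scattering by corners: two-dimensional case}\label{sec:2}

Let $\ell\ne0$ be a real linear form on $\R^n$. On polynomial vector fields homogeneous of degree $m$, the map $\mathbf p\mapsto\cL(\ell^2\mathbf p)$ is injective, as one sees from ellipticity by looking at the lowest power of $\ell$. Hence for each such field $\bH$ there is a unique homogeneous polynomial field $\bY_\ell\bH$ of degree $m+2$ that is divisible by $\ell^2$ and satisfies $\cL\bY_\ell\bH=\bH$.

The first lemma holds in both dimensions. Its growth estimate is the argument of \cite[Section 2]{SS}.

\begin{lem}\label{lem:blow}
Let $x_0$ be an invisible corner, edge point or vertex at which $V$ jumps. Let $\bH$ be the lowest nonzero homogeneous Taylor term at $x_0$ of the field $\bv$ in \eqref{eq:loc}. Then $\cL\bH=0$, and the polynomial $\bY_\ell\bH$ is the same for all faces $\{\ell=0\}$ of the tangent cone $C$.
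\end{lem}

\begin{proof}
Take $x_0=0$, and let $m=\deg\bH$ and $\by=\bw-\bv$. The lowest term of the equation for $\bv$ is $\cL\bH=0$. We have
\[
\cL\by=-\omega^2(1+V)\by-\omega^2V\bv .
\]
So $\by\in W^{2,p}_{\rm loc}$ for all $p<\infty$, and $|\cL\by|\le c(|\by|+|x|^m)$ on a small closed ball $\overline{B_{r_0}}$.

We claim that $S(r)=r^{-m-2}\sup_{B_r}|\by|$ is bounded on $(0,r_0]$. Otherwise there are $r_j\to0$ with $S(r_j)=\max_{[r_j,r_0]}S\to\infty$. The fields
\[
\by_j(x)=\frac{\by(r_jx)}{r_j^{m+2}S(r_j)}
\]
satisfy $|\by_j|\le\max(1,|x|)^{m+2}$ and $\sup_{B_1}|\by_j|=1$, and $\cL\by_j\to0$ in $L^\infty_{\rm loc}$. By interior estimates, a subsequence converges locally uniformly to a nonzero solution of $\cL\by_\infty=0$ in $\R^n$. This solution is analytic and vanishes outside $\overline C$, which is impossible.

Let $V_0\ne0$ be the limit of $V|_\Omega$ at $0$. Along a sequence $r\to0$, the fields $r^{-m-2}\by(r\,\cdot)$ now converge to $-\omega^2V_0\by_0$, where
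\[
\cL\by_0=\chi_C\bH\ \text{ in }\R^n,\qquad \by_0=0\ \text{ outside }\overline C .
\]
Near an interior point of a face contained in $\{\ell=0\}$, the field $\by_0-\chi_C\bY_\ell\bH$ is annihilated by $\cL$ and vanishes on one side. It therefore vanishes near that point. Since $\by_0$ is analytic in the connected set $C$, we get $\by_0=\bY_\ell\bH$ in $C$, for every face.
\end{proof}

Let $n=2$ for the rest of this section. Write $z=x_1+\ri x_2$, and describe a $\mathbb C^2$-valued field $\bu$ by $U=u_1+\ri u_2$ and $\tilde U=u_1-\ri u_2$. The bilinear dot product is then given by $2\,\bu\cdot\bu'=U\tilde U'+\tilde UU'$. For any four holomorphic functions $\phi,\psi,\tilde\phi,\tilde\psi$, Kolosov's formulas
\begin{equation}\label{eq:kol}
U=\kappa\phi(z)-z\tilde\phi'(\bar z)-\tilde\psi(\bar z),\qquad
\tilde U=\kappa\tilde\phi(\bar z)-\bar z\phi'(z)-\psi(z)
\end{equation}
give a solution of $\cL\bu=0$.

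The solutions in a sector that are homogeneous of a given degree $d$ solve a second-order system in $\theta$, so they form a space of dimension four. Let $d\neq0$ be an integer. Taking $(\phi,\psi,\tilde\phi,\tilde\psi)=(A,B,\tilde A,\tilde B)z^d$ gives, on the unit circle,
\begin{equation}\label{eq:hom}
\begin{aligned}
U&=\kappa Ae^{\ri d\theta}-d\tilde Ae^{-\ri(d-2)\theta}-\tilde Be^{-\ri d\theta},\\
\tilde U&=\kappa\tilde Ae^{-\ri d\theta}-dAe^{\ri(d-2)\theta}-Be^{\ri d\theta}.
\end{aligned}
\end{equation}
This parametrization is injective (for $d=1$ because $\kappa>1$), so it gives all such solutions. In particular, the space $\cH_m$ of homogeneous polynomial solutions of degree $m$ has dimension four for $m\ge1$.

Let $\ell_\pm$ be linear forms vanishing on the sides $\theta=\pm\alpha/2$ of $W_\alpha$. Define
\[
\sN_m:\cH_m\to\cH_{m+2},\qquad \sN_m\bH=\bY_{\ell_+}\bH-\bY_{\ell_-}\bH .
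\]
This map takes real fields to real fields.

\begin{lem}\label{lem:det}
The map $\sN_m$ has a nontrivial kernel if and only if $m\geq2$ and \eqref{eq:exc} holds with $N=m+1$. For a given angle this happens for at most finitely many $m$. For all other $m\ge1$ the map $\sN_m$ is bijective.
\end{lem}

\begin{proof}
Let $\bH\in\cH_m$ and $\bY=\bY_{\ell_-}\bH$. Let $\bK$ be a solution that is homogeneous of degree $-m-2$. Apply Betti's formula to $\bY$ and $\bK$ on $W_\alpha\cap\{1<|x|<e\}$. The boundary integrand is homogeneous of degree $-1$, so the two arcs cancel, and it vanishes on $\theta=-\alpha/2$. Writing $T$ for the traction, we obtain
\[
\int_{-\alpha/2}^{\alpha/2}\bH\cdot\bK\,\mathrm d\theta=(T\bY\cdot\bK-T\bK\cdot\bY)\big|_{r=1,\ \theta=\alpha/2}.
\]
As $\bK$ varies, $(\bK,T\bK)$ takes every value in $\mathbb C^4$ at this point. Thus the integral vanishes for all $\bK$ exactly when $\bY$ has zero Cauchy data on the second side, that is, when $\sN_m\bH=0$.

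A basis of the fields $\bK$ consists of the two pairs
\[
(U',\tilde U')=\big(0,\,e^{-\ri(m+2)\theta}\big),\qquad
(U',\tilde U')=\big(\kappa e^{-\ri(m+2)\theta},\,(m+2)e^{-\ri(m+4)\theta}\big)
\]
and their mirror images. Put $C_j=\int_{-\alpha/2}^{\alpha/2}e^{-2\ri j\theta}\mathrm d\theta=\sin(j\alpha)/j$. If $m=0$, then $U$ and $\tilde U$ are constants. The first pair and its mirror image give $UC_1=\tilde UC_1=0$, so $\bH=0$.

If $m\ge1$, write $\bH$ in the form \eqref{eq:hom}. The conditions are
\begin{gather*}
\kappa C_1A-mC_m\tilde A-C_{m+1}\tilde B=0,\\
2\kappa C_2A+\big(\kappa^2-m(m+2)\big)C_{m+1}\tilde A-\kappa C_1B-(m+2)C_{m+2}\tilde B=0,
\end{gather*}
together with the same equations with $(A,B)$ and $(\tilde A,\tilde B)$ interchanged. The system splits into the two cases $(\tilde A,\tilde B)=\sigma(A,B)$, $\sigma=\pm1$. With $N=m+1$, $s=\sin\alpha$ and $t$ as in \eqref{eq:RN}, the two matrices are
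\[
\begin{pmatrix}
\kappa s-\sigma\sin(N-1)\alpha&-\sigma st\\
2\kappa s\cos\alpha+\sigma(\kappa^2+1-N^2)st&-\kappa s-\sigma\sin(N+1)\alpha
\end{pmatrix}.
\]
We have $\sin(N+1)\alpha-\sin(N-1)\alpha=2s\cos N\alpha$ and $\sin(N+1)\alpha\,\sin(N-1)\alpha=s^2(N^2t^2-1)$. Hence the determinant equals
\[
-s^2\Big[(\kappa^2+1)(1-t^2)-2\sigma\kappa\,(t\cos\alpha-\cos N\alpha)\Big].
\]
It vanishes for one of the two signs exactly when \eqref{eq:exc} holds. Finally, the right side of \eqref{eq:exc} exceeds $1$, whereas $R_2\equiv1$ and $\limsup_{N\to\infty}R_N(\alpha)\le1$.
\end{proof}

\begin{lem}\label{lem:thr}
The set $\cA_\nu$ is empty if $\nu\le\nu_*$ and countably infinite if $\nu>\nu_*$. It is invariant under $\alpha\mapsto\pi\pm\alpha$ modulo $2\pi$.
\end{lem}

\begin{proof}
Each $R_N$ has the stated invariance, so we may assume $0<\alpha\le\pi/2$. We first show that $R_N(\alpha)<R_*$ for all $N\ge3$. Put $x=N\alpha$.

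\smallskip\noindent{\bf Case 1: $x<\pi$.}
The function $G(\xi)=\log(\xi/\sin\xi)$ increases from $0$ to $\infty$ on $(0,\pi)$, and
\[
\frac{G'(\xi)}{\xi}=\sum_{j\ge1}\frac{2}{j^2\pi^2-\xi^2}
\]
is strictly increasing. Let $\xi(s)$ be the inverse of $G$. Then
\[
-\frac{\mathrm d}{\mathrm ds}\cos\xi(s)=h(s)e^{-s},\qquad\text{where } h(s)=\frac{\xi(s)}{G'(\xi(s))}\text{ is strictly decreasing}.
\]
Put $s_1=G(x)-G(\alpha)>0$ and $x_1=\xi(s_1)$. Then $t=e^{-s_1}=\sin x_1/x_1$, and
\[
\cos x_1-\cos x=t\int_0^{G(\alpha)}h(s_1+s)e^{-s}\,\mathrm ds<t\int_0^{G(\alpha)}h(s)e^{-s}\,\mathrm ds=t(1-\cos\alpha).
\]
By the definition of $R_*$,
\[
t\cos\alpha-\cos x<t-\cos x_1\le R_*(1-t^2).
\]
The left side equals $x^{-1}\sin x\,(\alpha\cot\alpha-x\cot x)$, which is positive. So $R_N(\alpha)<R_*$.

\smallskip\noindent{\bf Case 2: $x\ge\pi$.}
Put $y=N\sin\alpha$. If $N\ge4$ then $y^2\ge8$. If $N=3$ then $y^2\geq27/4$ and $\cos^2\alpha\le1/4$. Since $|\cos x|=\sqrt{1-y^2t^2}\le1-y^2t^2/2$,
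\begin{align*}
|t\cos\alpha-\cos x|-1.1(1-t^2)&\le|t|\cos\alpha-\Big(\frac{y^2}2-1.1\Big)t^2-0.1\\
&\le\frac{\cos^2\alpha}{2y^2-4.4}-0.1<0 .
\end{align*}
So $R_N(\alpha)<1.1<R_*$.

\smallskip
If $\nu\le\nu_*$, then $\frac12(\kappa+\kappa^{-1})\ge R_*$, and there is no exceptional angle. If $\nu>\nu_*$, then $1<\frac12(\kappa+\kappa^{-1})<R_*$. Let $x_*$ be a maximizer in \eqref{eq:star}. Then $R_N(x_*/N)\to R_*$, while $R_N(\pi/N)=1$. So \eqref{eq:exc} has a root in $(x_*/N,\pi/N)$ for every large $N$. For each $N$ there are finitely many roots, since they are zeros of a nonzero trigonometric polynomial.
\end{proof}

\begin{thm}\label{thm:2d}
Let $n=2$, and let $V$ jump at a corner $x_0$ of angle $\alpha$. If $x_0$ is invisible, then $\alpha\in\cA_\nu$. More precisely, the order $m$ to which $\bv$ vanishes at $x_0$ is at least $2$, and \eqref{eq:exc} holds with $N=m+1$. In particular, for $\nu\le\nu_*$ such a scatterer scatters every incident field.
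\end{thm}

\begin{proof}
Lemma \ref{lem:blow} gives a nonzero element of $\ker\sN_m$. Apply Lemmas \ref{lem:det} and \ref{lem:thr}.
\end{proof}

\begin{rem}\label{rem:oct}
The first exceptional case can be checked by hand. Let $\Lambda=(\lambda+2\mu)/\mu$ and $\tau=\tan^2(\alpha/2)$. The field $\bY=\big((x_2^2-\tau x_1^2)^2,0\big)$ has zero Cauchy data on $\partial W_\alpha$, and
\[
\cL^2\bY=0\iff3\Lambda^2\tau^2-(1+\Lambda^2)\tau+3=0 .
\]
Positive roots exist when $\Lambda\ge3+2\sqrt2$, that is, when $\kappa\le\sqrt2$. This agrees with the formula $R_3(\alpha)=3|\cos\alpha|/(1+2\cos^2\alpha)$. For $\kappa=\sqrt2$, which means $\lambda=(1+2\sqrt2)\mu$, the angles $\pi/4$ and $3\pi/4$ are exceptional.
\end{rem}

\section{Scattering by edges and vertices: three-dimensional case}\label{sec:3}

The next lemma is a case of the Brelot--Choquet theorem on non-negative divisors, in the polyharmonic form due to Render \cite{Ren}.

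\begin{lem}\label{lem:BC}
Let $\ell_1,\dots,\ell_k$ be nonzero real linear forms on $\R^n$. If a homogeneous polynomial $P$ is divisible by $(\ell_1\cdots\ell_k)^2$ and $\Delta^kP=0$, then $P=0$.
\end{lem}

\begin{proof}
Write $P=(\ell_1\cdots\ell_k)^2p$ and $d=\deg P$. On the unit sphere, $P$ is a sum of spherical harmonics of degrees $d,d-2,\dots,d-2k+2$, whereas $p$ has degree $d-2k$. Thus $\int_{\mathbb S^{n-1}}(\ell_1\cdots\ell_k)^2|p|^2=\int_{\mathbb S^{n-1}}P\bar p=0$.
\end{proof}

\begin{thm}\label{thm:3d}
Let $n=3$, and let $V$ jump at $x_0\in\partial\Omega$.
\begin{itemize}
\item[(a)] If $x_0$ is an invisible edge point of angle $\alpha$, then $\alpha\in\cA_\nu$.
\item[(b)] If $x_0$ is a vertex, then it is not invisible, whatever the value of $\nu$.
\end{itemize}
\end{thm}

\begin{proof}
Suppose that $x_0$ is invisible. Lemma \ref{lem:blow} gives a homogeneous polynomial field $\bY\ne0$ with $\cL^2\bY=0$ that is divisible by $\ell^2$ for every face $\{\ell=0\}$.

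(a) Differentiation in $x_3$ preserves these properties as long as the result is nonzero. So we may assume that $\bY$ is independent of $x_3$. The system then decouples. The third component is biharmonic and divisible by $(\ell_+\ell_-)^2$, so it vanishes by Lemma \ref{lem:BC}. Hence $\bY$ is a nonzero planar field, and $\cL\bY$ is a nonzero element of the kernel of some $\sN_m$. Lemma \ref{lem:det} gives $\alpha\in\cA_\nu$.

(b) We have
\[
\cL^2=\mu^2\Delta^2+\big((\lambda+2\mu)^2-\mu^2\big)\Delta\nabla\nabla\cdot .
\]
Taking the divergence of $\cL^2\bY=0$ gives $\Delta^2\nabla\cdot\bY=0$. Applying $\Delta$ to the same equation then gives $\Delta^3\bY=0$. There are three distinct face planes, so Lemma \ref{lem:BC} forces $\bY=0$, a contradiction.
\end{proof}

\section{Invisible scatterers with corners and edges}\label{sec:4}

We treat both dimensions together. Let $O(n-1)$ act on the first $n-1$ coordinates. Call a field \emph{symmetric} if $\bv(Rx)=R\bv(x)$ for all $R\in O(n-1)$. Off the axis, a real symmetric field is described by its radial and axial components, hence by an $\R^2$-valued field on the half-plane $\Pi=\{x\in\R^2:x_1>0\}$. On such fields the operator $\cL+\omega^2(1+\eps)$ of $\R^n$ becomes
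\[
\cP_\eps=\cP+\eps\omega^2 ,
\]
where $\cP$ is the planar Lam\'e operator plus lower-order terms with real analytic coefficients on $\Pi$.

Let $\cE$ be the space of real symmetric Herglotz wave functions, regarded as fields on $\Pi$. For $n=2$ one may instead let $\cE$ consist of the real symmetric finite sums of plane waves, with no change in the proofs. We write $\bv^\perp=(-v_2,v_1)$ and fix an integer $k\ge2$.

An \emph{analytic polygon} is a planar domain bounded by a Jordan curve that consists of finitely many, and at least two, regular analytic arcs. The arcs are required to extend analytically past their endpoints and to meet at corners. Ordinary polygons are included.

\begin{lem}\label{lem:runge}
Let $D\Subset\Pi$ be a disc, $F\subset\Pi\setminus\overline D$ a finite set, and $l\in\mathbb N$. Every real solution of $\cP\bv=0$ near $\overline D\cup F$ can be approximated in $C^l(\overline D)$ by elements of $\cE$ that have the same $l$-jets as $\bv$ at the points of $F$.
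\end{lem}

\begin{proof}
The orbit $E\subset\R^n$ of $\overline D\cup F$ has connected complement. Suppose that a distribution $\mathbf f$ supported in $E$ annihilates all Herglotz wave functions, or equivalently all plane waves. The radiating solution of $(\cL+\omega^2)\mathbf z=\mathbf f$ then has zero far-field pattern, so it is supported in $E$. Consequently $\mathbf f$ annihilates every solution defined near $E$. The Hahn--Banach theorem gives uniform approximation on $E$ together with $l$ derivatives. Averaging over $O(n-1)$ and taking real parts gives approximants in $\cE$.

It follows that the jets on $F$ of elements of $\cE$ are dense in the finite-dimensional space of jets of real local solutions, so they fill it. The small error in the jets is removed by a fixed linear right inverse.
\end{proof}

The estimate in the next lemma is of the classical type for operators without complex characteristics \cite{Smi}.

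\begin{lem}\label{lem:solve}
Let $B\subset D\Subset\Pi$ be discs. Let $\bv$ be a real field that is analytic and nowhere zero near $\overline D$, and define
\[
Q:H_0^{k+2}(D)^2\to H_0^k(D),\qquad Q\by=\bv^\perp\cdot\cP\by .
\]
\begin{itemize}
\item[(a)] The range of $Q$ is closed. The solutions in $D$ of $Q^*f=\cP^*(f\bv^\perp)=0$ are analytic and form a finite-dimensional space.
\item[(b)] The map $(\by,g)\mapsto Q\by+g$ from $H_0^{k+2}(D)^2\times H_0^k(B)$ to $H_0^k(D)$ is onto.
\end{itemize}
The same holds on any disc with the planar operator $\cL$ in place of $\cP$.
\end{lem}

\begin{proof}
In the orthonormal frame whose first vector is $\bv^\perp/|\bv|$, the principal symbol of $Q^*$ is a nonzero multiple of
\[
\big((\lambda+2\mu)\xi_1^2+\mu\xi_2^2,\ (\lambda+\mu)\xi_1\xi_2\big).
\]
Every cubic form is a combination of these two quadratic forms with linear coefficients. Therefore
\begin{equation}\label{eq:third}
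\partial^\beta f=A_\beta Q^*f+B_\beta f\qquad(|\beta|=3),
\end{equation}
where $A_\beta$ and $B_\beta$ are differential operators of orders at most one and two, with coefficients smooth on $\overline D$. If $Q^*f=0$, then $f\bv^\perp$ solves an analytic elliptic system, so $f$ is analytic. By \eqref{eq:third} it is determined by its $2$-jet at one point.

For $j\geq0$, Bogovski\u{\i}'s theorem says that the divergence maps $H_0^{j+1}(D)^2$ onto the functions of mean zero in $H_0^j(D)$; see \cite{CM}. By duality, in the norms of $H^{-j}(D)=H_0^j(D)^*$,
\[
\|f\|_{-j}\le c\big(\|\nabla f\|_{-j-1}+\|f\|_{-j-1}\big).
\]
Using this three times and then \eqref{eq:third}, we get
\[
\|f\|_{-k}\le c\big(\|Q^*f\|_{-k-2}+\|f\|_{-k-1}\big).
\]
The embedding $H^{-k}(D)\subset H^{-k-1}(D)$ is compact. So $Q^*$, and hence $Q$, has closed range. This proves (a).

The range in (b) contains a closed subspace of finite codimension, so it is closed. A functional that annihilates it solves $Q^*f=0$ and vanishes on $B$, so it is zero by analyticity.
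\end{proof}

\begin{lem}\label{lem:root}
Each point of $\Pi$ is the centre of arbitrarily small discs $D$ with the following property. There is a real, nowhere vanishing solution of $\cP\bv=0$ near $\overline D$ for which $Q$ itself is onto.
\end{lem}

\begin{proof}
We first treat the planar operator $\cL$. For $\tau\in\mathbb C\setminus\{0\}$, the solutions of $\cL\bK=0$ with $\partial_1\bK=\tau\bK$ form a four-dimensional space. By \eqref{eq:kol} they are
\[
U=\kappa ae^{\tau z}-(2\ri\tau\tilde ax_2+\tilde b)e^{\tau\bar z},\qquad
\tilde U=\kappa\tilde ae^{\tau\bar z}+(2\ri\tau ax_2-b)e^{\tau z}.
\]
Let $\bv_*$ be the real solution with $\tau=a=\tilde a=1$ and $b=\tilde b=0$. It has no zero on some closed disc $\overline{D_*}$ centred at $0$. By Lemma \ref{lem:solve}(a), the complex solutions $\bK$ in $D_*$ with $\bK\cdot\bv_*=0$ form a finite-dimensional space. It is invariant under $\partial_1$, since $\partial_1\bv_*=\bv_*$. If it is nontrivial, it contains some $\bK\ne0$ with $\partial_1\bK=\tau\bK$.

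Suppose that $\tau\neq0$. As a function of $x_2$, the product $2\bK\cdot\bv_*$ is an exponential polynomial with frequencies $\pm(\tau+1)$ and $\pm(\tau-1)$. The terms containing $a$ and $b$ are
\[
\kappa\big(2\ri(\tau+1)ax_2-b\big)e^{(\tau+1)z}+\big(\kappa^2a+2\ri bx_2+4\tau ax_2^2\big)e^{\tau z+\bar z}.
\]
If $\tau\ne-1$, the frequency $\tau+1$ differs from the other three. If $\tau=-1$, the frequency $\tau-1$ does. In both cases $a=b=0$, and likewise $\tilde a=\tilde b=0$. Suppose next that $\tau=0$. Then $\bK$ is affine in $x_2$, and the coefficients of $e^z$ and $e^{\bar z}$ give $2\ri x_2U+\kappa\tilde U=\kappa U-2\ri x_2\tilde U=0$. Again $\bK=0$. Hence $\by\mapsto\bv_*^\perp\cdot\cL\by$ is onto on $D_*$.

Now rescale a small disc about the given point to $D_*$. The rescaled operator $\cP$ tends to $\cL$ as the radius tends to zero. Its Dirichlet problem on $2D_*$ with boundary values $\bv_*$ is then uniquely solvable, and the solution tends to $\bv_*$ in $C^\infty(\overline{D_*})$. Surjectivity is stable under small perturbations in operator norm.
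\end{proof}

Let $\Gamma$ be a side of an analytic polygon in $\Pi$. For analytic $\bv$, let $S_\Gamma^\eps\bv$ be the Cauchy--Kovalevskaya solution of $\cP_\eps\by=\bv$ with zero Cauchy data on $\Gamma$. Its Taylor coefficients at a point of $\Gamma$ are polynomials in $\eps$.

\begin{lem}\label{lem:jet}
Let two sides $\Gamma_\pm$ meet at a corner $a$ with exceptional angle, and put $r=|x-a|$. Let $m$ be the largest degree for which $\ker\sN_m\neq0$, and let $\bH\ne0$ be a real element of this kernel, where $\sN_m$ refers to the tangent sector at $a$. For every $M>m$ there are real solutions $\bv_a^\eps$ of $\cP\bv=0$ near $a$, polynomial in $\eps$, such that
\[
\bv_a^\eps=\bH(x-a)+O(r^{m+1}),\qquad \big(S^\eps_{\Gamma_+}-S^\eps_{\Gamma_-}\big)\bv_a^\eps=O(r^{M+2}).
\]
\end{lem}

\begin{proof}
Suppose that the lowest Taylor term of $\bv$ at $a$ is $\bH'$. The field $S^\eps_{\Gamma_\pm}\bv$ is divisible by the square of a defining function of $\Gamma_\pm$. Its lowest term is therefore divisible by $\ell_\pm^2$, and so is not annihilated by $\cL$. Hence that term is $\bY_{\ell_\pm}\bH'$.

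Every $\bH'\in\cH_d$ is the lowest term of a local solution $J\bH'$ of $\cP\bv=0$ that depends linearly on $\bH'$. Indeed, solve the Cauchy problem with the data of $\bH'(x-a)$ on a line through $a$.

Start with $\bv=J\bH$. Then $(S^\eps_{\Gamma_+}-S^\eps_{\Gamma_-})\bv=O(r^{d+2})$ with $d=m+1$. Suppose that this bound has been reached for some $d>m$. The difference is annihilated by $\cP_\eps$, so its term $\bK$ of degree $d+2$ lies in $\cH_{d+2}$. By Lemma \ref{lem:det} and the choice of $m$, the map $\sN_d$ is bijective. Replacing $\bv$ by $\bv-J\sN_d^{-1}\bK$ raises $d$ by one and preserves polynomial dependence on $\eps$. Stop at $d=M$.
\end{proof}

\begin{thm}\label{thm:con}
Let $\Sigma\Subset\Pi$ be an analytic polygon whose angles all belong to $\cA_\nu$. Let $\Omega=\Sigma$ if $n=2$, and let $\Omega$ be the solid of revolution generated by $\Sigma$ if $n=3$. Let $l\in\mathbb N$ and $\delta>0$. Then for every sufficiently small real $\eps$ there are a real $V\in C^l(\overline\Omega)$ and a nonzero $\bu^i\in\cE$ such that
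\[
\cS\big((\Omega;V),\bu^i\big)=0,\qquad V=\eps\ \text{ on }\partial\Omega,\qquad \|V\|_{C^l(\overline\Omega)}=O(\eps).
\]
Moreover, $V=\eps$ in $\Omega$ outside a set of measure less than $\delta$.
\end{thm}

\begin{proof}
Take $k=l+2$. In this proof $\cL$ is the planar operator. We first build an approximate solution whose error is supported near a graph in $\Sigma$, and then remove the error by changing the density near that graph.

\medskip\noindent{\bf Step 1: constants at the corners.}
For each corner $a$ let $m_a$ and $\bH_a$ be as in Lemma \ref{lem:jet}. Choose a disc $D_a$, with centre $\bd_a$, whose closure lies in the open tangent sector at $a$ and contains no zero of $\bH_a$. Choose $q\in(0,1)$ so close to $1$ that $q\bd_a\in D_a$ for all $a$, and choose discs $B_a\subset D_a\cap q^{-1}D_a$. By Lemma \ref{lem:solve}(b), the maps
\begin{equation}\label{eq:model}
H_0^{k+2}(D_a)^2\times H_0^k(B_a)\to H_0^k(D_a),\qquad(\by,g)\mapsto\bH_a^\perp\cdot\cL\by+g,
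\end{equation}
have right inverses of norm less than some constant $c_0$. Fix an integer $M$ such that
\begin{equation}\label{eq:M}
M>k+\max_a m_a,\qquad c_0\,q^{M-k}\le\tfrac12 .
\end{equation}
Let $\bv_a^\eps$ be the fields given by Lemma \ref{lem:jet} for this $M$.

\medskip\noindent{\bf Step 2: the graph and the incident field.}
Elements of $\cE$ extend to entire functions on $\mathbb C^2$. By the linear Cauchy--Kovalevskaya theorem, each closed side $\Gamma$ therefore has a fixed neighbourhood $\mathcal U_\Gamma$ on which $S^\eps_\Gamma\bv$ exists and is analytic in $(x,\eps)$, for all $\bv\in\cE$ and $|\eps|<1$.

Take a smooth Jordan curve $\gamma\subset\Sigma$ running close to $\partial\Sigma$. Join each corner $a$ to $\gamma$ by a short segment in the direction $\bd_a$. The resulting graph $\mathcal G$ divides $\Sigma$ into an inner cell and one cell along each side $\Gamma$. We take $\gamma$ so close to $\partial\Sigma$ that the closure of the cell along $\Gamma$ lies in $\mathcal U_\Gamma$.

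Let $D_0\Subset\Sigma$ be a small disc centred on $\gamma$, as given by Lemma \ref{lem:root}. By Lemma \ref{lem:runge} there is $\bv^0\in\cE$ with the following properties:
\begin{itemize}
\item[(i)] $\bv^0$ has the $M$-jet of $\bv_a^0$ at every corner $a$;
\item[(ii)] $\bv^0$ has no zero on $\overline{D_0}$, and $Q\by=(\bv^0)^\perp\cdot\cP\by$ maps $H_0^{k+2}(D_0)^2$ onto $H_0^k(D_0)$.
\end{itemize}
We may also assume that
\begin{itemize}
\item[(iii)] $\bv^0$ has no zero on $\mathcal G$ other than the corners.
\end{itemize}
Indeed, (i) gives $|\bv^0|\ge c|x-a|^{m_a}$ on an initial piece of each segment. On the compact remainder of $\mathcal G$, Lemma \ref{lem:runge} and compactness give $\mathbf h_1,\dots,\mathbf h_p\in\cE$ that span $\R^2$ at every point and have zero $M$-jets at the corners. For each point of this remainder, the vectors $(b_i)\in\R^p$ for which $\bv^0+\sum b_i\mathbf h_i$ vanishes there form an affine subspace of codimension two. The union of these subspaces along finitely many smooth arcs has measure zero. A small vector outside this union gives (iii) and preserves (i) and (ii).

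Applying Lemma \ref{lem:runge} to each power of $\eps$, we extend $\bv^0$ to a family $\bv^\eps\in\cE$, polynomial in $\eps$, that has the $M$-jet of $\bv_a^\eps$ at every corner $a$.

\medskip\noindent{\bf Step 3: a tree of discs.}
Put $D_{a,j}=a+q^jD_a$ and $B_{a,j}=a+q^jB_a$. With $\rho=q^j$, substitute
\[
\by(a+\rho x)=\rho^2\hat\by(x),\qquad g(a+\rho x)=\rho^{m_a}\hat g(x),
\]
and divide $Q\by+g$ by $\rho^{m_a}$. As $j\to\infty$, the resulting map converges in norm to \eqref{eq:model}. Choose $j_0$ so that for all $j\ge j_0$ we have $D_{a,j}\Subset\Sigma$, the field $\bv^0$ has no zero on $\overline{D_{a,j}}$, and the rescaled map has a right inverse of norm at most $c_0$. We call the sequence $(D_{a,j})_{j\ge j_0}$ the \emph{tail} at $a$. It covers a narrow sector about the segment near $a$.

Remove from $\mathcal G$ the half-open segments from each $a$ to the centre of $D_{a,j_0}$. Cover the remaining compact connected set by finitely many small discs centred on it, one of which is $D_0$. By (iii) we can arrange that their closures lie in $\Sigma$ and avoid the zeros of $\bv^0$. Let $\cD$ consist of these discs and the tails, and let $\Sigma'$ be its union. The area of $\Sigma'$ can be made as small as we wish. Each disc of $\cD$ meets boundedly many others, all of comparable size.

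We give $\cD$ the structure of a tree with root $D_0$, in which every other disc meets its parent and $D_{a,j}$ is the parent of $D_{a,j+1}$. To do so, take a spanning tree of the finite cover and attach each tail by its first disc. For each $D\ne D_0$ fix a disc $B_D$ contained in both $D$ and its parent, taking $B_D=B_{a,j}$ for $D=D_{a,j}$ with $j>j_0$.

For $D=D_{a,j}$ set
\[
\rho_D=q^j,\qquad m_D=m_a,\qquad \|f\|_{s,D}=\|f(a+q^j\,\cdot)\|_{H^s(D_a)} .
\]
For the other discs set $\rho_D=1$, $m_D=0$ and $\|f\|_{s,D}=\|f\|_{H^s(D)}$. Let $X$ be the space of families $(\by_D,g_D)\in H_0^{k+2}(D)^2\times H_0^k(B_D)$, where $g_{D_0}=0$. Let $Z$ be the space of families $f_D\in H_0^k(D)$. These are Banach spaces with the respective norms
\[
\sup_D\Big(\rho_D^{-M-2}\|\by_D\|_{k+2,D}+\rho_D^{-M-m_D}\|g_D\|_{k,D}\Big),\qquad
\sup_D\rho_D^{-M-m_D}\|f_D\|_{k,D}.
\]
All functions are extended by zero. Define $\mathsf A,\mathsf T:X\to Z$ by
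\[
\mathsf A(\by,g)_D=Q\by_D+g_D,\qquad \mathsf T(\by,g)_D=\sum_{D'\text{ a child of }D}g_{D'} .
\]

We claim that $\mathsf A-\mathsf T$ has a bounded right inverse. By (ii), Lemma \ref{lem:solve}(b) and the choice of $j_0$, the map $\mathsf A$ has a bounded right inverse $\mathsf R$ that acts disc by disc. Its norm is at most $c_0$ on $D_{a,j}$ for $j>j_0$. The operator $\mathsf{TR}$ moves each component to the parent disc and annihilates the component at the root. For $g\in H_0^k(B_{a,j+1})$ we have
\[
\|g\|_{k,D_{a,j}}\le q^{-k}\|g\|_{k,D_{a,j+1}} .
\]
So, by \eqref{eq:M}, each step within a tail has weighted norm at most $c_0q^{M+m_a-k}\le1/2$. There are finitely many tails and finitely many other discs. Hence $\|(\mathsf{TR})^p\|\le c\,2^{-p}$, and $\mathsf R\sum_{p\ge0}(\mathsf{TR})^p$ is the required right inverse.

\medskip\noindent{\bf Step 4: an approximate solution.}
For $|\eps|\le1/2$, the fields
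\[
\bw_\Gamma=\bv^\eps-\eps\omega^2S_\Gamma^\eps\bv^\eps,\qquad \bw_{\rm in}(x)=\bv^\eps\big(\sqrt{1+\eps}\,x\big)
\]
are annihilated by $\cP_\eps$, and they equal $\bv^0$ when $\eps=0$. On $\Gamma$, the fields $\bw_\Gamma$ and $\bv^\eps$ have the same Cauchy data. By Lemma \ref{lem:jet},
\begin{equation}\label{eq:match}
\bw_{\Gamma_+}-\bw_{\Gamma_-}=O(|x-a|^{M+2})\qquad\text{at each corner }a .
\end{equation}

Choose a smooth partition of unity $\chi_{\rm in}+\sum_\Gamma\chi_\Gamma=1$ on $\Sigma$, with $\chi_\Gamma$ supported in $\mathcal U_\Gamma$, as follows. Each function equals the indicator function of its cell outside a set $E\subset\Sigma'$. The set $E$ is the union of a compact subset of $\Sigma'$ and, at each corner, a narrow sector about the segment that lies well inside the tail. Near a corner only the two adjacent functions are nonzero, and they depend only on the polar angle. Put
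\[
\bw^\eps=\chi_{\rm in}\bw_{\rm in}+\sum_\Gamma\chi_\Gamma\bw_\Gamma,\qquad \be^\eps=\cP_\eps\bw^\eps .
\]
Then $\bw^0=\bv^0$, $\be^0=0$, and $\be^\eps$ vanishes outside $E$. Near a corner,
\[
\be^\eps=\cP_\eps\big(\chi_{\Gamma_+}(\bw_{\Gamma_+}-\bw_{\Gamma_-})\big).
\]
By \eqref{eq:match} and joint analyticity in $(x,\eps)$, for each $i\ge0$ we have
\begin{equation}\label{eq:app}
\|\partial_\eps^i\bw^\eps\|_{k,D}\le c_i\rho_D^{m_D},\qquad
\|\partial_\eps^i\be^\eps\|_{k,D}\le c_i\rho_D^{M}\qquad(D\in\cD).
\end{equation}
Finally, choose $\zeta_D\in C_c^\infty(D)$ with $\sum_D\zeta_D=1$ on $E$ and $\sup_D\|\zeta_D\|_{k,D}<\infty$. This is possible because each tail is self-similar.

\medskip\noindent{\bf Step 5: the exact solution.}
For $(\by_D,g_D)\in X$ write $\by=\sum_D\by_D$. This sum is locally finite in $\Sigma$, and $\|\by\|_{k+2,D}$ is at most $c\rho_D^{M+2}$ times the norm in $X$. Define
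\[
\mathsf F(\eps,\by,g)_D=(\bw^\eps+\by)^\perp\cdot\big(\zeta_D\be^\eps+\cP_\eps\by_D\big)+g_D-\mathsf T(\by,g)_D .
\]
Since $H^k$ is an algebra, \eqref{eq:app} shows that $\mathsf F$ is a $C^1$ map from $(-\frac12,\frac12)\times X$ to $Z$. It vanishes at the origin, where its derivative along $X$ is $\mathsf A-\mathsf T$. By Step 3 and the implicit function theorem, for all small $\eps$ the equation $\mathsf F=0$ has a solution of norm $O(\eps)$ in $X$.

For this solution put $\bw=\bw^\eps+\by$. When the equations $\mathsf F_D=0$ are added, the terms $g_D$ cancel, and we obtain
\begin{equation}\label{eq:par}
\bw^\perp\cdot\cP_\eps\bw=0\quad\text{in }\Sigma .
\end{equation}
Outside $\Sigma'$ we have $\cP_\eps\bw=0$. On each $D\in\cD$ we have, uniformly in $D$,
\[
|\bv^0|\ge c\rho_D^{m_D},\qquad |\bw-\bv^0|=O(\eps\rho_D^{m_D}).
\]
So $|\bw|\ge\frac c2\rho_D^{m_D}$ on $D$ for small $\eps$. Define
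\[
V=\eps-\frac{\bw\cdot\cP_\eps\bw}{\omega^2|\bw|^2}\ \text{ in }\Sigma',\qquad V=\eps\ \text{ in }\overline\Sigma\setminus\Sigma' .
\]
By \eqref{eq:par}, $\cP\bw+\omega^2V\bw=0$ in $\Sigma$.

The field $\cP_\eps\bw$ is the locally finite sum of the fields $\zeta_D\be^\eps+\cP_\eps\by_D\in H_0^k(D)^2$, and $H^k$ embeds in $C^l$. Thus $V\in C^l(\Sigma)$. Near a corner $a$,
\[
|\partial^\beta(V-\eps)|\le c|\eps|\,|x-a|^{M-m_a-|\beta|}\qquad(|\beta|\le l),
\]
and near every other boundary point $V=\eps$. By \eqref{eq:M}, $V$ has all the stated properties.

Likewise $\bw\in C^2(\overline\Sigma)$, and $\bw$ has the same Cauchy data as $\bv^\eps$ on $\partial\Sigma$. Regard these as fields on $\Omega$ and on $\R^n$, respectively. The field equal to $\bw$ in $\Omega$ and to $\bv^\eps$ outside solves \eqref{eq:scat} with $\bu^i=\bv^\eps$, and its scattered part has compact support. Finally, $\bv^\eps\not\equiv0$, since its lowest Taylor term at $a$ is $\bH_a$.
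\end{proof}

Any planar polygon can be translated into $\Pi$. Theorems \ref{thm:2d} and \ref{thm:con} therefore give the following classification.

\begin{cor}
An analytic polygon $\Omega\subset\R^2$ carries a contrast $V$ that jumps at every corner and is invisible to some incident field if and only if all its angles belong to $\cA_\nu$. Such polygons exist if and only if $\nu>\nu_*$.
\end{cor}

\begin{proof}
Only existence for $\nu>\nu_*$ remains to be shown. By Lemma \ref{lem:thr} there is $\alpha\in(0,\pi)$ with $\alpha,\pi-\alpha\in\cA_\nu$. Take a rhombus with these angles.
\end{proof}

\begin{rem}
Rhombi and skew L-shaped hexagons realize every angle in $\cA_\nu$. So Theorems \ref{thm:2d} and \ref{thm:3d}(a) are sharp for each individual angle.

Consider the regular octagon with $\kappa=\sqrt2$, as in Remark \ref{rem:oct}. Here $N=3$ is the only solution of \eqref{eq:exc}. Indeed, $R_N=1$ if $4$ divides $N$, and for the other $N\ge5$ we have $|t|<1/4$ and $|\cos N\alpha|\le1/\sqrt2$, so that $R_N<1$. The incident field we construct therefore vanishes to exactly second order at the corners. Hence the hypothesis of \cite{KSS} that $\bu^i(x_0)\neq0$ or $\nabla\bu^i(x_0)\neq0$ cannot be relaxed by even one derivative.
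\end{rem}

\section{Unique recovery results for the inverse elastic problem}\label{sec:5}

\begin{defn}
A scatterer $(\Omega;V)$ is \emph{admissible} if $\Omega$ is a convex polygon or polyhedron and $V$ jumps at each extreme point of $\overline\Omega$.
\end{defn}

Unlike \cite[Definition 4.1]{DLS}, this definition places no condition on the wave field.

\begin{thm}\label{thm:inv}
Let $(\Omega_1;V_1)$ and $(\Omega_2;V_2)$ be admissible scatterers with the same far-field pattern for one incident field.
\begin{itemize}
\item[(a)] If $n=3$, then $\Omega_1=\Omega_2$.
\item[(b)] If $n=2$ and neither polygon has an exceptional angle, then $\Omega_1=\Omega_2$. This applies to all admissible scatterers when $\nu\le\nu_*$.
\end{itemize}
If $n=2$ and $\nu>\nu_*$, there are two admissible scatterers occupying disjoint rhombi that have the same far-field pattern for one Herglotz wave.
\end{thm}

\begin{proof}
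Suppose that $\Omega_1\ne\Omega_2$. By convexity, after relabelling, some extreme point $x_0$ of $\overline{\Omega_1}$ lies outside $\overline{\Omega_2}$. The complement of $\overline{\Omega_1}\cup\overline{\Omega_2}$ is connected, so the total fields $\bu_1$ and $\bu_2$ agree there by Rellich's lemma.

The field $\bu_2$ does not vanish identically near $x_0$. Otherwise it would vanish outside $\Omega_2$, and $\bu^i$ would be an entire radiating solution. Thus \eqref{eq:loc} holds for $(\Omega_1;V_1)$ with $\bv=\bu_2$ and $\bw=\bu_1$. This contradicts Theorem \ref{thm:3d}(b) in case (a), and Theorem \ref{thm:2d} in case (b).

For the last assertion, apply Theorem \ref{thm:con} with $\eps\neq0$ to a rhombus in $\Pi$ with exceptional angles. The incident field is symmetric under the reflection $x_1\mapsto-x_1$. So the mirror image of the scatterer is invisible to the same field, and both far-field patterns are zero.
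\end{proof}

\begin{rem}
We have used the standard transmission conditions, which is the case $\eta\equiv0$ of \cite{DLS}. The contrasts in Theorem \ref{thm:con} are small, and they vary in a thin subset of the interior. We do not know whether an exactly homogeneous polygon with exceptional angles can be invisible.
\end{rem}

\end{document}
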